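\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\join}{\bowtie}
\newcommand{\ci}{{\rm Circ}}

\title{The Doyen--Wilson problem for cycle systems\\ of arbitrary length: a recursive construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Doyen--Wilson problem for $m$-cycle systems asks when a decomposition of $K_u$ into $m$-cycles can be extended to such a decomposition of $K_v$. Earlier work answers this question when $m\le 15$ or $v-u\ge m$, but leaves gaps when a cycle is longer than the number of new vertices.

We describe a recursive construction that enlarges the hole in a cycle decomposition of a complete graph with a hole, and use it to close these gaps. As a result, for all $3\le m\le u<v$, an $m$-cycle system of order $u$ embeds in one of order $v$ if and only if $v$ is odd, $m$ divides $\binom v2$, $(v-m)(v-1)\ge u(u-1)$, and, when $m$ is odd, $v\ge \frac{m+1}{m-1}u+1$.
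\end{abstract}

\section{Introduction}

In 1973, Doyen and Wilson \cite{DoyWil} proved that a Steiner triple system of order $u$ is contained in one of order $v>u$ exactly when $v\equiv 1,3\pmod 6$ and $v\ge 2u+1$. The same question can be asked about an {\em $m$-cycle system} of order $u$, that is, a decomposition of $K_u$ into cycles of length $m$. For $u>1$, such a system exists if and only if $u$ is odd, $u\ge m$, and $m$ divides $\binom u2$ \cite{AlsGav,Saj}. In graph-theoretic terms, embedding it in a system of order $v$ amounts to decomposing $K_v-K_u$, the complete graph with a {\em hole} of size $u$, into $m$-cycles.

We call a triple $(m,u,v)$ with $3\le m\le u<v$ {\em admissible} if
\begin{enumerate}[(N1)]
\item $u$ and $v$ are odd;
\item $N=\frac1m\left(\binom v2-\binom u2\right)$ is an integer;
\item $N\le\binom{v-u}{2}$, that is, $v\ge\frac{m+1}{m-1}u+1$, in case $m$ is odd; and
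\item $N\ge\frac{v-1}{2}$, that is, $(v-m)(v-1)\ge u(u-1)$.
\end{enumerate}
These conditions are necessary for a decomposition: all degrees must be even, there are $N$ cycles, an odd cycle needs an edge disjoint from the hole, and a vertex outside the hole lies on $\frac{v-1}{2}$ cycles.

Sufficiency was studied by Bryant and Rodger \cite{BryRod1,BryRod2}, by Bryant, Rodger and Spicer \cite{BryRodSpi}, by Horsley \cite{Hor} for even $m$, and by Horsley and Hoyte \cite{HorHoy1,HorHoy2}. We shall use the following two results. The second is the uniform case of a theorem that allows cycles of different lengths.

\begin{theo}[\cite{BryRodSpi,HorHoy1}]\label{thm:small}
Let $m\le 15$. If $(m,u,v)$ is admissible, then every $m$-cycle system of order $u$ embeds in an $m$-cycle system of order $v$.
\end{theo}

\begin{theo}[\cite{HorHoy2}]\label{thm:HH}
If $(m,u,v)$ is admissible and $v-u\ge\max\{m,10\}$, then $K_v-K_u$ has an $m$-cycle decomposition.
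\end{theo}

For odd $m$, Horsley and Hoyte \cite{HorHoy1} also settle the embedding problem when $m$ is a prime power or $u$ is large compared to $m$. They leave finitely many possible exceptions for each remaining odd $m$, all with $v-u<m$. To the best of our knowledge, no general result covers the range $v-u<m$, for either parity of $m$. This range is the subject of the present paper.

\begin{theo}\label{thm:main}
If $(m,u,v)$ is admissible, $m\ge 16$, and $v-u<m$, then $K_v-K_u$ has an $m$-cycle decomposition.
\end{theo}

Together with the two results above, this completes the solution to the problem.

\begin{theo}\label{thm:DW}
Let $3\le m\le u<v$. An $m$-cycle system of order $u$ embeds in an $m$-cycle system of order $v$ if and only if $(m,u,v)$ is admissible.
\end{theo}

Our starting point is the recursive method that Kadri and \v{S}ajna \cite{KadSaj} devised for the directed Oberwolfach problem. They view the host digraph as a join, and split one side into circulants. Some of these are combined with a smaller solution. The others are cut into paths, which are closed up into cycles through the vertices of the second side, while a rotation of the first side ensures that each cross arc is used once. In our problem, the second side is the hole. However, the number of cycles need not be a multiple of the length of an orbit, so rotation alone does not suffice. We keep it where it applies, and otherwise close up the paths by combining Hilton's amalgamation technique \cite{Hil,BahRod} with the edge switches of Bryant, Horsley and Maenhaut \cite{BryHorMae}.

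Section 2 fixes the notation and lists the tools we need, and Section 3 disposes of two special cases. The recursive construction is given in Section 4. Sections 5 and 6 contain the technical lemmas that supply its input, and Theorems~\ref{thm:main} and \ref{thm:DW} are proved in Section 7.

\section{Prerequisites}

The join of graphs $G_1$ and $G_2$ is denoted by $G_1\join G_2$, and the empty graph of order $u$ by $\bar K_u$. Thus $K_v-K_u=K_w\join\bar K_u$ for $w=v-u$. We write $W=V(K_w)$, and call the other vertices {\em hole vertices}. An edge is {\em pure} if both of its ends are in $W$. To {\em subdivide} an edge $xy$ by a hole vertex $\alpha$ is to replace it with the path $x\,\alpha\,y$. For $S\subseteq\{1,\ldots,\frac w2\}$, the circulant $\ci(w;S)$ has vertex set $\ZZ_w$ and edges $\{i,i+d\}$, for $i\in\ZZ_w$ and $d\in S$.

In Sections 3--6, $m\ge 16$ is an integer and $w$ is an even integer with $w<m<2w$. We put
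$$h=\frac w2,\qquad P=2w-m,\qquad K=m-w,$$
so that $P+K=w$, $P+2K=m$, and $P\equiv -m\pmod 4$. Note that an $m$-cycle through all of $W$ has $P$ pure edges and $K$ hole vertices.

Besides K\"onig's edge-colouring theorem, we use the results below. The first is a special case of the detachment theorem of Bahmanian and Rodger. Colour classes are taken without isolated vertices.

\begin{theo}[\cite{BahRod}]\label{thm:det}
Let $H$ be an edge-coloured multigraph in which a vertex $z$ has $\lambda\binom n2$ loops, and every other vertex $x$ has no loops and is joined to $z$ by $\lambda_x n$ edges. Then the edge-ends at $z$ can be distributed among $n$ new vertices so that
\begin{enumerate}[(i)]
\item there are no loops, any two new vertices are joined by $\lambda$ edges, and each new vertex is joined to each $x$ by $\lambda_x$ edges;
\item in each colour, the degrees of the new vertices differ by at most $1$; and
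\item every connected colour class with all degrees even, and with degree $2n$ at $z$, remains connected.
\end{enumerate}
\end{theo}

\begin{theo}[\cite{SteLen}]\label{thm:SL}
If $S$ contains an element of even order in $\ZZ_w$, then $\ci(w;S)$ has a $1$-factorization.
\end{theo}

\begin{theo}[\cite{McD}]\label{thm:eq}
A graph with a proper edge-colouring in at most $c$ colours decomposes into $c$ matchings whose sizes differ by at most $1$.
\end{theo}

\begin{theo}[\cite{EdmFul}]\label{thm:mat}
Let $M_1,\ldots,M_c$ be matroids on a set $E$, with rank functions $r_1,\ldots,r_c$. If $|Y|\le\sum_j r_j(Y)$ for all $Y\subseteq E$, then $E$ can be partitioned into sets $I_1,\ldots,I_c$ with $I_j$ independent in $M_j$.
\end{theo}

\section{Rotational constructions: special cases}

The next lemma gives two families of exactly $w$ cycles. Part (a) uses the well-known device of rotating $W$ while the hole is fixed.

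\begin{lemma}\label{lem:rot}
\begin{enumerate}[(a)]
\item If $m\equiv 1\pmod 4$ and $1\le\delta<h$, then $\ci(w;\{\delta\})\join\bar K_{m-1}$ decomposes into $w$ cycles of length $m$.
\item If $m\equiv 2\pmod 4$, then $K_{w,m}$ decomposes into $w$ cycles of length $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $w$ and $m$ are even and $w\ge\frac m2$, Part (b) is a case of Sotteau's theorem \cite{Sot}.

For (a), let $m=2k+1$. Then $k$ is even, $k\ge8$, and $\frac k2+1\le h$. Choose distinct $y_0,\ldots,y_k\in\ZZ_w$ with $y_0=\delta$ and $y_k=0$ as follows. If $\delta$ is even, let the parities of $y_0,\ldots,y_k$ alternate. If $\delta$ is odd, let $y_1=\delta+2$ and $y_2=\delta+3$, and let the parities of $y_2,\ldots,y_k$ alternate. At most $\frac k2+1$ elements of each parity are needed, so this is possible.

Consider the $w$ translates of the cycle $y_0\,y_1\ldots y_k\,y_0$. The translates of $y_ky_0$ are the edges of $\ci(w;\{\delta\})$. If $y_j-y_{j-1}$ is odd, then the translates of $y_{j-1}y_j$ by even elements form a perfect matching of $W$, as do those by odd elements. We subdivide each of these two matchings by a hole vertex of its own.

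If $\delta$ is odd, the translates of $y_0y_1$ and $y_1y_2$ remain. They form $\ci(w;\{1,2\})$, which splits into four 1-factors by Theorem~\ref{thm:SL}, and we subdivide each 1-factor by its own hole vertex. The two edges from any one cycle are adjacent, so they receive different hole vertices. We have used $2k$ hole vertices, and each translate has become an $m$-cycle.
\end{proof}

\section{A recursive construction}

We now show how a decomposition into cycles and forests, with a small hole, yields a cycle decomposition with a larger hole.

\begin{defn}\label{def:batch}
Let $\Lambda$ be a graph on $W$. A {\em batch of index $s\ge1$} in $\Lambda\join\bar K_{u_0}$ is a family of $h$ edge-disjoint forests such that
\begin{enumerate}[(B1)]
\item each forest has $m-2s$ edges, at most $P$ of them pure;
\item each forest has degree 0 or 2 at every hole vertex, and has at most $2s$ vertices of odd degree; and
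\item for each $x\in W$, the number $t(x)$ of forests with odd degree at $x$ satisfies $t(x)\le s$ and $t(x)\equiv s\pmod 2$.
\end{enumerate}
The forests may have no edges. An {\em outline} of $\Lambda$ is a decomposition of $\Lambda\join\bar K_{u_0}$, for some $u_0\ge0$, into $m$-cycles and batches. Its {\em size} is the total number of cycles and forests.
\end{defn}

Outlines of edge-disjoint graphs on $W$, taken with disjoint sets of hole vertices, combine into an outline of their union, and the sizes add.

\begin{prop}\label{prop:main}
If $K_w$ has an outline of size $N$, and $mN=\binom w2+uw$, then $K_w\join\bar K_u$ has an $m$-cycle decomposition.
\end{prop}

\begin{proof}
Let the outline decompose $G_0=K_w\join\bar K_{u_0}$, and let its batches have indices $s_1,\ldots,s_c$. Give each cycle and each forest its own colour.

For each $i$, add a vertex $z_i$, and in the colour of each forest of batch $i$, join $z_i$ to the odd-degree vertices of that forest. Then add pairs of parallel edges between $z_i$ and $W$, the two edges of a pair having the same colour, until each $x\in W$ is joined to $z_i$ by $s_i$ edges and each colour of the batch has degree $2s_i$ at $z_i$. This is possible: by (B2) and (B3) all the deficiencies are even and non-negative, and both targets add up to $ws_i$.

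The resulting multigraph $G$ has a colouring with these properties.
\begin{enumerate}[(a)]
\item Each colour that came from a cycle is an $m$-cycle of $G_0$.
\item Each colour $F$ of batch $i$ has $m$ edges, at most $P$ of them pure. It has even degrees in $W$, degree $2s_i$ at $z_i$, degree 0 at the other $z_j$, and degree 0 or 2 at each hole vertex of $G_0$. Moreover, $F-z_i$ is a forest.
\end{enumerate}
Among all colourings of $G$ satisfying (a) and (b), choose one that minimizes $\sum_F\sum_{x\in W}\deg_F(x)^2$. We claim that $\deg_F(x)\le2$ for all colours $F$ and all $x\in W$.

Suppose that $\deg_F(x)\ge4$. The degrees of $F$ in $W$ add up to at most $m+P=2w$, so $\deg_F(y)=0$ for some $y\in W$. Let $E$ be the set of edges with exactly one end in $\{x,y\}$. We define two pairings on $E$. In the first, for each vertex $t\notin\{x,y\}$, the edges $xt$ are paired with the equally many edges $yt$. The second leaves the edges of $F$ unpaired, and pairs those of every other colour $F'$ as follows.
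\begin{itemize}
\item Let $F'$ be as in (a). If it contains just one of $x$ and $y$, pair its two edges in $E$. If it contains both, pair the two end edges of each $(x,y)$-path in $F'$ other than the edge $xy$.
\item Let $F'$ belong to batch $j$. If $F'-z_j$ contains an $(x,y)$-path other than the edge $xy$, pair its end edges. Next, pair as many of the remaining edges at $x$ as possible with edges at $y$. An even number of edges is left, all at the same vertex; pair them arbitrarily.
\end{itemize}
Start with an edge of $F$ at $x$, and follow the two pairings alternately. The sequence ends with another edge of $F$ at $x$. For each edge in the sequence, move its end from $x$ to $y$ or from $y$ to $x$, keeping its colour. Because of the first pairing, the multigraph $G$ is unchanged. So are the numbers of edges and pure edges in each colour, and all degrees outside $\{x,y\}$.

In a colour as in (a), we have replaced one of $x,y$ by the other, or reversed one or both $(x,y)$-paths. It is therefore still an $m$-cycle.

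Next consider a colour $F'\ne F$ of batch $j$. Each component of $F'-\{z_j,x,y\}$ sends at most one edge to $\{x,y\}$, with at most one exception. An exception occurs only if $xy\notin F'$, and it sends one edge to $x$ and one to $y$. These two edges are paired, so $F'-z_j$ is still a forest. The degrees at $x$ and $y$ change only when some of the last-formed pairs are moved. Hence they remain even, and their difference does not grow in absolute value.

Finally, in $F$ exactly two edges have moved from $x$ to $y$. This preserves (b) and decreases the sum of squares. The contradiction proves the claim.

A colour of batch $i$ is connected, since each of its components contains a cycle, and every such cycle passes through $z_i$. For $i=1,\ldots,c$ in turn, use Theorem~\ref{thm:det} to split $z_i$ into $s_i$ vertices. Every colour becomes a connected 2-regular graph with $m$ edges. We thus obtain a decomposition of $K_w\join\bar K_{u'}$ into $N$ cycles of length $m$, and counting edges gives $u'=u$.
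\end{proof}

\section{Outlines from 1-factors and spanning cycles:\\ technical lemmas}

Let $p_0\in\{0,1,2,3\}$ be the residue of $P$ modulo 4, and let $p^*$ be the largest integer with $p^*\equiv P\pmod4$ and $p^*\le\min\{P,\frac m3\}$. Then $p^*\ge p_0$. Since $3p^*\equiv m\pmod 4$, we have
\begin{equation}\label{eq:star}
\mbox{either }\ p^*=P,\qquad\mbox{or }\ P>\tfrac m3,\quad K<\tfrac m3,\quad 3p^*\ge m-8.
\end{equation}
For $c\ge1$, define
$$\tau(c)=cp_0\ \mbox{ if } p_0\le1,\qquad\quad \tau(c)=cp_0-4\lfloor\tfrac c2\rfloor\ \mbox{ if } p_0\ge2.$$
Thus $\tau(c)\equiv cP\pmod 4$. If $m$ is even, then $\tau(c)\le2$. If $m$ is odd, then $\tau(c)$ is the least integer that is at least $c$ and congruent to $cP$ modulo 4, and it equals $c$ or $c+2$.

\begin{lemma}\label{lem:factors}
Let $T\equiv cP\pmod4$ and $\tau(c)\le T\le cp^*$. Then there is an integer $i$, with $0\le 2i\le T$, for which the following holds. Suppose a graph $\Lambda$ on $W$ decomposes into $T-2i$ perfect matchings and $i$ graphs, each isomorphic to some $\ci(w;\{\delta\})$ with $1\le\delta<h$. Then $\Lambda$ has an outline of size $ch$.
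\end{lemma}

\begin{proof}
First consider a union of $p$ edge-disjoint 1-factors, where $0\le p\le p^*$ and $p\equiv P\pmod 4$. As $4p\le P+m=2w$, we have $p\le h$. By Theorem~\ref{thm:eq}, the union decomposes into $h$ matchings of size $p$. For $s=\frac{m-p}{2}$, the number $s-p=\frac{m-3p}{2}$ is even and non-negative. Hence these matchings form a batch of index $s$.

If $T\ge cp_0$, write $T$ as a sum of $c$ such numbers $p$, and take $i=0$. Otherwise $p_0\ge2$ and $T=cp_0-4j$ with $1\le j\le\frac c2$. We then use $c-2j$ batches with $p=p_0$, together with $j$ copies of the decomposition in Lemma~\ref{lem:rot}(a) if $p_0=3$, or in Lemma~\ref{lem:rot}(b) if $p_0=2$. Accordingly, $i=j$ or $i=0$.
\end{proof}

The next lemma provides any number $n$ of cycles through all of $W$. When $n<h$, these cycles cannot use up the edges at their hole vertices, and a batch takes the rest.

\begin{lemma}\label{lem:span}
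Let $n$, $T$ and $i$ be integers with $n\ge1$, $h\mid nK$, and $0\le2i\le T$. Assume that one of the following holds.
\begin{enumerate}[(a)]
\item $n\ge h$ and $nP+Th=h(w-1)$.
\item $n<h$ and $nP+(g+T)h=h(w-1)$, where $0\le g\le P$, $g\equiv P\pmod 4$, and $3g+4Q\le m$ for $Q=K(h-n)/h$.
\end{enumerate}
Then $K_w$ decomposes into $i$ Hamilton cycles, $T-2i$ perfect matchings, and a graph with an outline of size $n$ in Case (a), or $n+h$ in Case (b).
\end{lemma}

\begin{proof}
Form a coloured multigraph on a vertex $z$ and a set of $u_0$ hole vertices, where $u_0=nK/h$ in Case (a) and $u_0=K$ in Case (b). Its colours are
\begin{itemize}
\item $i$ colours with $w$ loops at $z$, and $T-2i$ colours with $h$ loops at $z$;
\item $n$ colours, each with $P$ loops at $z$ and $K$ double edges from $z$ to distinct hole vertices; and
\item in Case (b), $h$ colours, each with $g$ loops at $z$ and $Q$ double edges from $z$ to distinct hole vertices.
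\end{itemize}
There are $hu_0$ double edges in total, and at most $u_0$ in each colour. Dealing out the hole vertices cyclically, we give each of them exactly $h$ double edges. There are $\binom w2$ loops, so Theorem~\ref{thm:det} splits $z$ into the set $W$ and produces a colouring of $K_w\join\bar K_{u_0}$. The colours in the first item become Hamilton cycles and 1-factors of $K_w$. Those in the second have degree $2w$ at $z$, so they become $m$-cycles through all of $W$.

In Case (b), let $s=\frac{m-g}{2}-Q$. Then $s-(g+Q)=\frac{m-3g-4Q}{2}$ is even and non-negative. Also $g+Q+s=\frac{m+g}{2}\le w$, so $g+Q\le h$. Hence each colour in the third item has degree at most 1 at each vertex of $W$. It is therefore a forest with $m-2s$ edges and $2(g+Q)$ vertices of odd degree. Every other colour is regular on $W$, so the union of these $h$ forests is too, and $t(x)=g+Q$ for all $x\in W$. They form a batch of index $s$.
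\end{proof}

\section{Outlines from an incomplete orbit:\\ a technical lemma}

When $m$ is odd and $u$ is large, there are too few pure edges to build cycles through all of $W$. In that situation we use part of an orbit of cycles, each with a single pure edge.

\begin{lemma}\label{lem:arcs}
Let $m=2k+1\ge21$ and $P,K\ge3$, so that $h\ge6$ and $2\le w-k<h$. Let $\Gamma_0=\ci(w;\{w-k\})$. Let $0<R<h$ with $h\mid mR$, and let $g\in\{1,2,3,4\}$ satisfy $g\equiv PR/h\pmod4$. Suppose $\Lambda$ is a graph on $W=\ZZ_w$, edge-disjoint from $\Gamma_0$, such that either
\begin{enumerate}[(i)]
\item $\Lambda$ is $g$-regular; or
\item $g=4$, and $\Lambda$ has $2h$ edges and all degrees in $\{1,3\}$.
\end{enumerate}
Then $\Gamma_0\cup\Lambda$ has an outline of size $2h+R$.
\end{lemma}

\begin{proof}
Let $C=\ci(w;\{1\})$. For $i\in\ZZ_w$, let $A_i$ be the cycle consisting of the path $i,i+1,\ldots,i+k$ in $C$ and the {\em chord} $\{i,i+k\}$. The $w$ chords are the edges of $\Gamma_0$. List $\ZZ_w$ one coset of $\langle k\rangle$ after another, running through each coset in steps of $k$, and keep the cycles $A_i$ for the first $h+R$ entries.

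The paths from a full coset cover all edges of $C$ equally often, and those from the last, partial coset follow one another around $C$. Hence each edge of $C$ lies in $\mu$ or $\mu-1$ of the kept paths, where $\mu=\lceil (h+R)k/w\rceil\ge\lceil\frac k2\rceil$. Take one {\em spare} copy of each edge of $C$ that is covered $\mu-1$ times. There are $b=\mu w-(h+R)k<w$ spare edges, and $a=h-R$ unused chords. The multigraph formed by $\Gamma_0$ and $\mu$ copies of $C$ has even degrees. Deleting the kept cycles shows that the spare edges and unused chords together have even degrees.

Let $\Gamma$ be the simple graph consisting of $\Lambda$ and the unused chords. We shall build a batch from $\Gamma$ and the spare edges.

\smallskip
{\sc Step 1}: the parameters. Let $|E(\Lambda)|=\gamma h$, so $\gamma=g$ in (i) and $\gamma=2$ in (ii). The number
$$t=\frac{a+2b}{h}=2+4\mu-m-\frac{mR}{h}$$
is an integer with $1\le t\le 4$. Since $mR/h=4R-PR/h$, we have $t\equiv2+P+g\pmod4$. So $\omega=t+\gamma$ is odd and at most 7, and $s=\frac{m-\omega}{2}\ge7$. Moreover, $2s\equiv-g-\gamma\pmod4$. Thus $s\equiv g\pmod 2$ in (i), and $s$ is odd in (ii). In both cases, $s$ has the parity of the degrees of $\Lambda$.

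Distribute the spare edges as evenly as possible among sets $S_1,\ldots,S_h$, so that $|S_j|\le2$, and put $p_j=\omega-2|S_j|$. Then $\sum p_j=\gamma h+a=|E(\Gamma)|$. The $p_j$ are odd, differ by at most 2, and have average strictly between $\gamma$ and $\gamma+1$. Hence $p_j\in\{p,p+2\}$, where $p=1$ if $\gamma\le2$ and $p=3$ otherwise. The larger value occurs $\nu=\frac12((\gamma-p)h+a)\ge1$ times. Also $p_j\le P$, because $P=3$ forces $g\le2$.

\smallskip
{\sc Step 2}: we partition $E(\Gamma)$ into sets $I_j$ such that $|I_j|=p_j$ and $I_j\cup S_j$ is a forest. Let $M_j$ be the cycle matroid of the multigraph $\Gamma\cup S_j$, with $S_j$ contracted, truncated to rank at most $p_j$. By Theorem~\ref{thm:mat}, it is enough to show that $|Y|\le\sigma(Y):=\sum_j r_j(Y)$ for every non-empty $Y\subseteq E(\Gamma)$. Let $r$ be the rank of $Y$ in the cycle matroid of $\Gamma$. Then $|Y|\le\binom{r+1}{2}$ and $r_j(Y)\ge\min\{p_j,r-2\}$.
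\begin{itemize}
\item Let $r\le2$. The sets $S_j$ are disjoint sets of at most two edges of $C$, so a given edge is spanned by at most one of them. Thus $\sigma(Y)\ge h-1>3\ge|Y|$.
\item Let $3\le r\le p+2$. Then $r\le 5$ and $\sigma(Y)\ge6(r-2)\ge\binom{r+1}2$.
\item Let $r=p+3$. Then $\sigma(Y)\ge hp+\nu$. If $\gamma=p+1$, then $\nu\ge4$ and $hp+\nu\ge\binom{p+4}{2}$. If $\gamma=p$, then $\Gamma$ has maximum degree at most $p+2$. Considering connected and disconnected $Y$ separately gives $|Y|\le7$ for $p=1$, and $|Y|\le17$ for $p=3$. Again $|Y|\le hp+\nu$.
\item Let $r\ge p+4$. Then $\sigma(Y)=\sum p_j=|E(\Gamma)|$.
\end{itemize}

{\sc Step 3}: the hole vertices. Split $C$ into two perfect matchings, and let $M$ be one of them. Form a bipartite graph with the edges of $M$ on one side, and the kept cycles and the sets $S_j$ on the other, adjacency meaning containment (chords are disregarded). Each edge of $M$ has degree $\mu$, and every other vertex has degree at most $\max\{\lceil\frac k2\rceil,2\}\le\mu$. By K\"onig's theorem, this graph has a proper edge-colouring with $\mu$ colours. Regard these colours as hole vertices, and subdivide each occurrence of an edge of $M$ by its colour. Do the same for the other matching with $\mu$ further hole vertices.

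Each hole vertex is now joined exactly once to each vertex of $W$. The $h+R$ kept cycles have become $m$-cycles. Each $I_j\cup S_j$ has become a forest with $\omega=m-2s$ edges and at most $14\le2s$ vertices of odd degree. The union of these forests has degree at most 8 at each $x\in W$, and this degree has the parity of $\deg_\Lambda(x)$, hence of $s$. As $s\ge7$, Condition (B3) holds, and the forests form a batch.
\end{proof}

\section{Main results}

We can now assemble the pieces.

\medskip
\noindent{\bf Theorem~\ref{thm:main}.} {\em If $(m,u,v)$ is admissible, $m\ge16$, and $v-u<m$, then $K_v-K_u$ has an $m$-cycle decomposition.}

\begin{proof}
Let $w=v-u$, and define $h$, $P$ and $K$ as before. We have $mN=h(2u+w-1)$. Write $N=qh+R$ with $0\le R<h$, and let $\rho=R/h$. Since $u\ge m$, we have $q\ge2$. By (N4), the integer $D=N-\frac{v-1}{2}$ is non-negative, and a direct calculation gives
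\begin{equation}\label{eq:D}
w-1=qP+P\rho-4D.
\end{equation}
Hence $P>0$, and Sections 3--6 apply. By Proposition~\ref{prop:main}, it suffices to find an outline of $K_w$ of size $N$.

As $h\mid mR$, both $P\rho$ and $K\rho$ are integers. If $R>0$, then $\gcd(m,h)>1$, and this number divides $P$ and $K$. In that case $K\ge2$. If in addition $m$ is odd, then $P,K\ge3$ and $m$ is composite, so $m\ge21$. Finally, put
$$\tau=\tau(q-1)\qquad\mbox{and}\qquad T_1=K-1-P\rho=(q-1)P-4D.$$

\smallskip
{\sc Case 1}: $T_1\ge\tau$. We claim that $T_1\le(q-1)p^*$. This is clear if $p^*=P$. Otherwise, by (\ref{eq:star}), the number $T_1-(q-2)p_0$ is less than $\frac m3<P$. It is congruent to $P$ modulo 4, so it is at most $p^*$, and the claim follows. Apply Lemma~\ref{lem:factors} with $c=q-1$ and $T=T_1$. Lemma~\ref{lem:span}(a), with $n=h+R$, supplies the required Hamilton cycles and 1-factors, as well as an outline of the rest of $K_w$. The total size is $(q-1)h+h+R=N$.

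\smallskip
From now on we assume $T_1<\tau$. These numbers are congruent modulo 4, so
\begin{equation}\label{eq:rho}
P\rho\ge K+3-\tau.
\end{equation}

{\sc Case 2}: $R=0$. By (\ref{eq:D}), $P$ is odd, and hence so is $m$. By (\ref{eq:rho}) we have $\tau\ge4$, so $q\ge4$. Now $w-1\equiv qP\pmod4$, and (N3) gives $w-1\ge q$. Hence $w-1\ge\tau(q)$.

If $p^*=P$, then $w-1\le qp^*$ by (\ref{eq:D}). Otherwise $qp^*\ge\frac43(m-8)>m-6\ge w-5$, and the congruence again gives $w-1\le qp^*$. Thus Lemma~\ref{lem:factors} applies with $c=q$ and $T=w-1$. The required decomposition of $K_w$ is obtained from Walecki's decomposition into Hamilton cycles and a 1-factor by splitting some of the cycles into 1-factors.

\smallskip
{\sc Case 3}: $R>0$, and either $m$ is even, or $q\le3$, or $q=4$ and $p^*<P$. Here $\tau\le3$, except that $\tau=5$ when $m\equiv1\pmod4$ and $q=4$. Let
$$G=T_1+P=K-1+P(1-\rho),\qquad Q=K(1-\rho),\qquad g=\max\{p_0,\ G-(q-1)p^*\}.$$

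We first check that $G\ge\tau$. We have $G\ge K$, which suffices unless $\tau=5$ and $K<5$. In that event $K=3$ and $P\ge15$. As $Q\ge1$, we get $1-\rho\ge\frac13$, and so $G\ge7$.

Since $G-\tau\equiv P\pmod4$, it follows that $G-\tau\ge p_0$. Therefore $g\equiv P\pmod 4$ and $g\le G-\tau\le P-4$, and $T=G-g$ satisfies the hypotheses of Lemma~\ref{lem:factors} with $c=q-1$. Moreover, $RP+(g+T)h=h(w-1)$. So Lemma~\ref{lem:span}(b) with $n=R$ completes an outline of size $N$, provided that $3g+4Q\le m$. As $3g+4Q\equiv m\pmod4$, we only need to show that
\begin{equation}\label{eq:goal}
3g+4Q<m+4.
\end{equation}

{\sc Subcase 3.1}: $g=p_0$. It is enough to prove that $m-4Q>5$. Let $\varepsilon=0$ if $\tau\le3$, and $\varepsilon=2$ if $\tau=5$. Let $\xi=2K/P$, so that $m=P(1+\xi)$. By (\ref{eq:rho}) we have $\rho\ge(K-\varepsilon)/P$, and hence
$$m-4Q\ \ge\ m\cdot\frac{1-\xi+\xi^2}{1+\xi}-2\varepsilon\xi.$$
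If $\varepsilon=0$, the inequality $1-\xi+\xi^2>\frac13(1+\xi)$ gives $m-4Q>\frac m3>5$. If $\varepsilon=2$, then $m\ge21$, and the inequality $1-\xi+\xi^2\ge\frac14(1+\xi)^2$ gives $m-4Q\ge\frac{21}{4}(1+\xi)-4\xi>5$.

\smallskip
{\sc Subcase 3.2}: $g=G-(q-1)p^*>p_0$. From $G\le P+\tau-4$ we get $G\le(q-1)P$, so $p^*\ne P$. By (\ref{eq:star}), we have $K<\frac m3$ and
$$3g+4Q\ \le\ 3m+K-3-(3P+4K)\rho-(q-1)(m-8).$$
Recall that $P\rho$ and $K\rho$ are positive integers.
\begin{itemize}
\item If $q\ge4$, the right-hand side is at most $K+14$. This is less than $m+4$ because $w>\frac23m>10$.
\item If $q=3$, then $\tau\le2$, so $P\rho\ge K+1$ by (\ref{eq:rho}). The right-hand side is at most $m+6-2K\le m+2$.
\item If $q=2$, then $u\ge m$ gives $\rho\ge\frac{w-1}{m}=1-\frac{K+1}{m}$. As $3P+4K=3m-2K$, the right-hand side is at most $6K+8-m-2K(K+1)/m$. This expression increases with $K$ for $K\le\frac m3$, so it is less than $\frac79m+\frac{22}{3}<m+4$.
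\end{itemize}
Thus (\ref{eq:goal}) holds in all cases.

\smallskip
{\sc Case 4}: $R>0$, $m$ is odd, and either $q\ge5$, or $q=4$ and $p^*=P$. Define $k$, $\Gamma_0$ and $g$ as in Lemma~\ref{lem:arcs}. Let $f=w-1-q$. By (N3) we have $f\ge1$, and (\ref{eq:D}) gives $f\equiv q(P-1)+g\pmod4$.

\smallskip
{\sc Subcase 4.1}: $f\ge g$. Let $T=w-3-g$. Then $T\equiv(q-2)P\pmod 4$ by (\ref{eq:D}), and $T\ge q-2$. Hence $T\ge\tau(q-2)$.

If $p^*=P$, then (\ref{eq:rho}) gives $K\le(P-1)+(q+1)-3$, so
$$T\le P+K-4\le2P+q-7\le(q-2)P.$$
If $p^*<P$, then $q\ge5$ and $(q-2)p^*\ge m-8\ge w-5>T-4$. In either case $T\le(q-2)p^*$.

Let $i$ be the integer given by Lemma~\ref{lem:factors} for $c=q-2$. As $2i\le w-4$, we can choose $i$ differences in $\{1,\ldots,h-1\}\setminus\{w-k\}$. Delete their circulants and $\Gamma_0$ from $K_w$. What remains is a circulant containing the difference $h$, so by Theorem~\ref{thm:SL} it splits into $T-2i+g$ perfect matchings. Use $g$ of them as $\Lambda$ in Lemma~\ref{lem:arcs}(i), and the others, together with the $i$ circulants, in Lemma~\ref{lem:factors}. The total size is $(2h+R)+(q-2)h=N$.

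\smallskip
{\sc Subcase 4.2}: $f<g$. Then $f\not\equiv g\pmod4$, so $P\equiv3\pmod4$ and $q$ is odd. Hence $f$ is even, which forces $f=2$ and $g=4$. Note that $k$ is even and $q=w-3$.

Choose $\delta=1$ if $h$ is even, and $\delta\in\{2,h-1\}\setminus\{w-k\}$ if $h$ is odd. The cubic graph $\ci(w;\{\delta,h\})$ contains a cycle $Z$ of length $h$. Indeed, if $h$ is odd, then $\delta$ has order $h$. If $h$ is even, join the paths $0,1,\ldots,\frac h2-1$ and $h,h+1,\ldots,\frac{3h}2-1$ by two edges of difference $h$.

The single edges of $Z$ form a batch of index $k$. The other $2h$ edges of the cubic graph serve as $\Lambda$ in Lemma~\ref{lem:arcs}(ii). To each of the remaining $h-3$ differences we apply Lemma~\ref{lem:rot}(a). The total size is $h+(2h+R)+(h-3)w=qh+R=N$.

\smallskip
The four cases cover all possibilities.
\end{proof}

As an illustration, take $(m,u,v)=(21,43,57)$. Then $h=P=K=7$, $q=4$ and $R=5$, and we are in Subcase 4.1. The outline consists of 12 cycles on 18 hole vertices, and three batches of indices 9, 9 and 7. Proposition~\ref{prop:main} enlarges the hole to $18+9+9+7=43$ vertices.

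\medskip
\noindent{\bf Theorem~\ref{thm:DW}.} {\em Let $3\le m\le u<v$. An $m$-cycle system of order $u$ embeds in an $m$-cycle system of order $v$ if and only if $(m,u,v)$ is admissible.}

\begin{proof}
Necessity was shown in Section 1. For $m\le15$, sufficiency is Theorem~\ref{thm:small}. For $m\ge16$, the graph $K_v-K_u$ has an $m$-cycle decomposition by Theorem~\ref{thm:HH} if $v-u\ge m$, and by Theorem~\ref{thm:main} otherwise. Placing the given system on the hole yields the embedding.
\end{proof}

\section{Conclusion}

We have shown that the obvious necessary conditions for embedding one $m$-cycle system in another are sufficient for every $m$. The new ingredient is Proposition~\ref{prop:main}, which closes up a family of forests through new hole vertices without any symmetry assumption.

Our results do not settle the existence of $m$-cycle decompositions of $K_v-K_u$ with $u<m$. Such holes cannot carry a subsystem, so they play no part in the embedding problem. Proposition~\ref{prop:main} still applies to them, but one would need batches of forests with few components in place of the matchings of Section 5.

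It would also be interesting to treat cycles of different lengths, with the aim of removing the restriction in \cite{HorHoy2} that no cycle be longer than $v-u$. The proof of Proposition~\ref{prop:main} does not depend on the cycles having equal lengths, so the difficulty lies in constructing the outlines.

\end{document}
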